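\documentclass[a4paper]{article}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb,bm}
\usepackage[margin=20truemm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rle}{Rule}
\newtheorem{prc}{Procedure}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\pf}[1]{\noindent\underline{\it #1}:\ }
\newcommand{\fin}{$\qquad\blacksquare$\par\medskip}
\newcommand{\Cw}{\mathrm{Cword}}
\newcommand{\Lk}{\mathrm{Link}}
\newcommand{\Md}{\textsc{Mode}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Slot}{\mathrm{Slot}}
\newcommand{\Car}{\mathrm{Carry}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\n}{\bm{n}}
\newcommand{\ea}{\bm{e}_a}

\begin{document}
\title{Optimal Trade-off between Table Size and Redundancy\\ for AIFV Codes and General Finite-State Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
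This paper determines, up to polylogarithmic factors, how many code tables are needed to compress a memoryless source with a given redundancy.
For every source $p$, the answer is governed by the quantity $Q^{-2}\,|1-\sum_a p_a\exp(2\pi \mathrm{i}\,Q\log_2(1/p_a))|$, where the integer $Q$ plays the role of the number of tables.
The lower bound holds for all information-lossless finite-state encoders, including tabled asymmetric numeral systems (tANS), finite-state arithmetic coders and variable-to-variable-length codes.
The upper bound is attained by explicit $N$-bit-delay almost instantaneous fixed-to-variable-length (AIFV) codes with logarithmic delay, so these codes are nearly optimal among all finite-state encoders.
For almost every source of $M$ symbols, the least redundancy with $K$ tables is $K^{-2-2/(M+1)}$ up to powers of $\log K$.
For binary sources this is $K^{-8/3}$.
The decay is faster than both the $O(1/K)$ bound proved for tANS and the $1/K^2$ behavior observed for it.
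\end{abstract}

\section{Introduction}
\label{sec:intro}
Fast lossless coders work by table lookup.
The encoder reads a source symbol, outputs the codeword stored in its current table, and moves to the next table.
With one table, Huffman codes are optimal.
More tables allow a smaller redundancy, which is the excess of the expected code length per symbol over the entropy.

Almost instantaneous fixed-to-variable-length (AIFV) codes \cite{aifv} use several code trees and let the decoder read a few bits ahead.
Their extension to $m$ trees has worst-case redundancy $1/m$ for $m\le4$ \cite{aifvm}.
Sugiura \emph{et al}.\ introduced $N$-bit-delay AIFV codes, which cover all codes decodable with $N$ bits of delay \cite{general}, and gave an algorithm for optimizing them \cite{source}.
A main motivation of the latter work is table size: in its experiments, the codes usually compress better than extended Huffman codes of comparable size.
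Hashimoto and Iwata reduced the number of tables that must be considered for a given delay \cite{reduction}.
These results leave open how small the redundancy can be with $K$ trees.

The same question arises for tabled asymmetric numeral systems (tANS), which decode in the reverse of the encoding order.
Duda observed that their redundancy falls roughly as $1/K^2$ in the number $K$ of states \cite{duda}.
Kosolobov proved a bound $O(M/K)$ for $M$ symbols and showed that it is tight when $M$ is comparable to $K$ \cite{kosolobov}.
Yamamoto and Iwata proved the rate $O(1/K)$ for optimal tANS and for a much broader class of reverse-order codes \cite{aeds}.
On the converse side, Kraft inequalities are known for general finite-state encoders \cite{zl,merhav}.
To our knowledge, no matching bounds on the redundancy in terms of $K$ have been given.
The analyses of block codes \cite{szp}, variable-to-variable-length (VV) codes \cite{khodak} and sequential codes \cite{smfz} measure block length, phrase length or delay instead.

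This paper answers the question for every memoryless source, up to polylogarithmic factors.
The answer has two consequences.
First, $1/K^2$ is not the limit: for almost every source the optimal exponent is $2+2/(M+1)$.
Second, neither reverse-order decoding nor unbounded delay is needed to reach it.
$N$-bit-delay AIFV codes with $N=O(\log K)$ suffice.

Section \ref{sec:codes} reviews the code classes.
Section \ref{sec:problem} defines the problem and states the trade-off.
Section \ref{sec:lower} proves the lower bound by Fourier analysis of the encoder's states.
Section \ref{sec:design} constructs the code forests.
Section \ref{sec:eval} evaluates the resulting exponents, using Diophantine estimates proved in Appendix \ref{app:dioph}.

\section{Preliminaries}
We use the following notation.
\begin{itemize}
\item $\mathbb{A}_M=\{1,\dots,M\}$: The source alphabet, with $M\ge2$.
\item $p=(p_a)$: The distribution of a memoryless source. Every $p_a$ is positive, and $p_{\max}=\max_a p_a$.
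\item $\alpha_a=-\log p_a$: The ideal code length of $a$. Logarithms are to base 2.
\item $\lambda$: The empty string. $|w|$: The length of a string $w$.
\item $[W]$: The set of infinite binary sequences having a prefix in the set $W$.
\item $\|y\|$: The distance from $y$ to the nearest integer. $\mathrm{e}(y)=\exp(2\pi\mathrm{i}y)$.
\item $\n=(n_1,\dots,n_M)$: A \emph{type}, that is, the symbol counts of a source string. We put $|\n|=\sum_a n_a$ and $u^{\n}=\prod_a u_a^{n_a}$. The type of the single symbol $a$ is $\ea$.
\item $\Mul(\n)$: The number of strings of type $\n$. It satisfies $\Mul(\bm0)=1$ and $\Mul(\n)=\sum_a\Mul(\n-\ea)$ for $\n\ne\bm0$. Every function of a type is zero at vectors with a negative entry.
\item $c,C$: Positive absolute constants. $c_p,C_p$: Positive constants depending only on $p$. All may change from line to line.
\end{itemize}
``Almost every source'' refers to Lebesgue measure on the simplex of distributions on $\mathbb{A}_M$.

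\section{$N$-bit-delay AIFV codes and finite-state encoders}
\label{sec:codes}
\subsection{Information-lossless encoders}
A \emph{$K$-state encoder} has, for each of $K$ states $k$ and each symbol $a$, a binary string $\Cw_k(a)$, possibly empty, and a next state $\Lk_k(a)$.
A \emph{closed set} is a non-empty set of states that no link leaves and whose members all reach each other.
It has a unique stationary distribution $\Pi$, and its redundancy is
\begin{equation}
R=\sum_k\Pi_k\sum_a p_a\bigl(|\Cw_k(a)|-\alpha_a\bigr).
\end{equation}
The redundancy of the encoder is the least such value over its closed sets.
The encoders constructed below have only one closed set.

\begin{dfn}[Information-lossless encoder \cite{zl,merhav}]
An encoder is information lossless (IL) if the initial state, the input length, the output string and the final state determine the input string.
\end{dfn}
This class puts no restriction on the order, the delay or the memory of the decoder.
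It contains tANS and the codes of \cite{aeds}, and arithmetic coders with bounded registers.
It also contains extended Huffman codes and VV codes, whose states are the internal nodes of the parsing tree.

\subsection{Linked code forest}
Following \cite{source}, a \emph{linked code forest} is an encoder in which each state also has a finite non-empty set $\Md_k$ of binary strings, called its mode.
The triple $T_k=(\Cw_k,\Lk_k,\Md_k)$ is a \emph{code tree}.
The \emph{expanded codewords} of $a$ in $T_k$ are the strings $\Cw_k(a)u$ with $u\in\Md_{\Lk_k(a)}$.

For $W\subseteq\{0,1\}^N$, let $F_{\rm red}(W)$ be the set of prefix-minimal strings $u$ with $[\{u\}]\subseteq[W]$.
It is an \emph{$N$-bit basic mode} if $W$ contains a string beginning with 0 and a string beginning with 1.

\begin{rle}[$N$-bit-delay AIFV code \cite{general,source}]
\label{rle:aifv}
Every code tree $T_k$ satisfies the following.
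\begin{enumerate}
\item Its expanded codewords are distinct and form a prefix-free set.
\item Each of them has a prefix in $\Md_k$.
\item $\Md_k$ is an $N$-bit basic mode.
\end{enumerate}
\end{rle}
The initial tree has the mode $\{\lambda\}$.
Such a code is IL.
Indeed, append a member of the final mode to the output.
By Rule \ref{rle:aifv} b and backward induction, the remaining output at each step begins with an expanded codeword of the current symbol.
By Rule \ref{rle:aifv} a, this identifies the symbol.

\subsection{Forests from encoders with finite delay}
The next lemma lets us design an encoder first and obtain the modes afterwards.
A reduction to basic modes is given in \cite{general}; we include a proof to keep track of the number of trees.

\begin{lmm}[Assigning modes]
\label{lmm:modes}
Suppose that, from each state of a $K$-state encoder, every infinite input gives an infinite output whose first $N$ bits determine the first input symbol.
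Then there is an $N$-bit-delay AIFV code with $K+1$ trees and the same redundancy.
\end{lmm}
\pf{Proof}
Let $Y_k$ be the set of infinite outputs from $k$.
Its longest common prefix $u_k$ is finite because $M\ge2$.
Write $Y_k=u_kY'_k$.
For $k'=\Lk_k(a)$, we have $\Cw_k(a)Y_{k'}\subseteq Y_k$.
So $u_k$ is a prefix of $\Cw_k(a)u_{k'}$, and we define new codewords by $u_k\Cw'_k(a)=\Cw_k(a)u_{k'}$.
The lengths change by $|u_{k'}|-|u_k|$, which has stationary mean zero.

Now $Y'_k$ is the union of the $M$ sets $\Cw'_k(a)Y'_{k'}$, and members of different sets differ within $N$ bits.
Let $W_k$ be the set of $N$-bit prefixes of members of $Y'_k$.
Then $\Md_k=F_{\rm red}(W_k)$ is a basic mode.
Every sequence in $\Cw'_k(a)[W_{k'}]$ shares its first $N$ bits with a member of $\Cw'_k(a)Y'_{k'}$.
Hence the $M$ sets $\Cw'_k(a)[W_{k'}]$ are disjoint and lie in $[W_k]$.
This gives Rule \ref{rle:aifv} a and b.
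Finally, add a copy of the initial tree with the mode $\{\lambda\}$, to which no link points.
\fin

\section{Table-size problem}
\label{sec:problem}
\subsection{Formal definition}
A $K$-state encoder stores $KM$ pairs of a codeword and a link.
For a fixed source we therefore measure table size by $K$.

\begin{dfn}[Optimal redundancy and table size]
$R_{\rm IL}(K)$ is the infimum of the redundancy over IL encoders with at most $K$ states.
$K_{\rm IL}(R)$ is the least number of states of an IL encoder with redundancy at most $R$.
$R_{\rm AIFV}(K)$ and $K_{\rm AIFV}(R)$ are defined in the same way over $N$-bit-delay AIFV codes with any finite $N$.
\end{dfn}

\subsection{Rounding cost}
The following quantity measures the loss caused by counting code lengths in units of $1/Q$ bit.

\begin{dfn}[Rounding cost]
For an integer $Q$, let $\varphi(Q)=\sum_a p_a\,\mathrm{e}(Q\alpha_a)$. For integers $Q\ge1$ and reals $X\ge1$, $R>0$, let
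\begin{equation}
V(Q)=\frac{|1-\varphi(Q)|}{Q^2},\qquad
\Phi(X)=\min_{1\le Q\le X}V(Q),\qquad
Q_*(R)=\min\{Q\mid V(Q)\le R\}.
\end{equation}
\end{dfn}
Note that $V(Q)\le2/Q^2$. The next lemma explains the name.

\begin{lmm}[Rounding errors]
\label{lmm:round}
For integers $r_a$, put
\begin{equation}
\theta_a=Q\alpha_a-r_a,\qquad
\Delta=\Bigl|\sum_a p_a\theta_a\Bigr|+\sum_a p_a\theta_a^2,\qquad
\rho=\sum_a2^{-r_a/Q}=\sum_a p_a2^{\theta_a/Q}.
\end{equation}
Then $|1-\varphi(Q)|\le20\Delta$.
If all $|\theta_a|\le1/2$, then also $\Delta\le|1-\varphi(Q)|$ and $|\rho-1|\le\Delta/Q$.
\end{lmm}
\pf{Proof}
We have $|\mathrm{e}(\theta)-1-2\pi\mathrm{i}\theta|\le2\pi^2\theta^2$.
So $|1-\varphi(Q)|$ and $2\pi|\sum_a p_a\theta_a|$ differ by at most $2\pi^2\sum_a p_a\theta_a^2$, which gives the first claim.
If all $|\theta_a|\le1/2$, then $\mathrm{Re}(1-\varphi(Q))=2\sum_a p_a\sin^2(\pi\theta_a)\ge8\sum_a p_a\theta_a^2$.
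Thus $\Delta\le(\frac18+\frac1{2\pi}+\frac\pi8)|1-\varphi(Q)|\le|1-\varphi(Q)|$.
The last claim follows from $|2^y-1-y\ln2|\le y^2$ for $|y|\le1/2$.
\fin

\subsection{Optimal trade-off}
The two main bounds are proved in Sections \ref{sec:lower} and \ref{sec:design}.

\begin{thm}[Limit of finite-state encoders]
\label{thm:lower}
For every source and every $K\ge1$,
\begin{equation}
R_{\rm IL}(K)\ge\frac{c\,\Phi(CK)}{\log^3(2K)}.
\end{equation}
\end{thm}

\begin{thm}[Code forests attaining the rounding cost]
\label{thm:upper}
For every source there is $\gamma>1$ with the following property.
For all integers $Q,L\ge1$, there is an $N$-bit-delay AIFV code with $N\le C_pL$, at most $C_pQL^{2M+2}$ trees, and redundancy at most
\begin{equation}
C\,V(Q)+C_pL^{2M+2}\gamma^{-L}.
\label{eq:upper}
\end{equation}
\end{thm}

Together they give the trade-off with no exceptional source.

\begin{thm}[Trade-off between table size and redundancy]
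\label{thm:main}
For every source and every $0<R\le1/2$,
\begin{equation}
c\,Q_*\bigl(CR\log^3(1/R)\bigr)\le K_{\rm IL}(R)\le K_{\rm AIFV}(R)\le C_p\,Q_*(cR)\log^{2M+2}(1/R).
\end{equation}
The upper bound is attained with a delay of at most $C_p\log(1/R)$ bits.
\end{thm}
\pf{Proof}
For the upper bound, take $Q=Q_*(cR)$ and $L=\lceil C_p\log(1/R)\rceil$, with constants that make each term of Eq.~(\ref{eq:upper}) at most $R/2$.
For the lower bound, let $K=K_{\rm IL}(R)$.
If $K\le1/R$, Theorem \ref{thm:lower} gives $\Phi(CK)\le CR\log^3(1/R)$, which is the claim.
If $K>1/R$, then $Q_*(R)\le\lceil\sqrt{2/R}\,\rceil\le2K$, and the claim follows because $Q_*$ is non-increasing.
\fin

Theorems \ref{thm:lower} and \ref{thm:upper} also compare the two code classes directly.
Any IL encoder with $K$ states and redundancy $R\in(0,1/2]$ can be replaced by an AIFV code with at most $C_pK\log^{2M+2}(1/R)$ trees and redundancy at most $CR\log^3(2K)$.

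\section{General limit of finite-state encoders}
\label{sec:lower}
We attach to each state a point of the circle $\mathbb{R}/\mathbb{Z}$.
If the redundancy is small, this point moves almost like the random walk with steps $\alpha_a$.
That walk spreads over the circle at every scale $1/Q$ for which $\varphi(Q)$ is not close to 1.
The encoder, however, has only $K$ points available.

We use two classical facts about functions of period 1 \cite{dl}.
By Jackson's theorem, a function with Lipschitz constant $\ell$ is uniformly within $C\ell/m$ of a trigonometric polynomial of degree at most $m$.
By Bernstein's inequality, such a polynomial $F$ has Lipschitz constant at most $2\pi m\sup|F|$.
\medskip

\pf{Proof of Theorem \ref{thm:lower}}
Restrict an IL encoder to a closed set, and let $R$ be its redundancy.
The proof has three steps.
\begin{enumerate}
\item Points $h_k$ attached to the states follow the random walk for $t$ steps with mean square error at most $5tR$.
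\item Their stationary distribution is far from uniform in some dyadic band of frequencies.
\item The random walk erases that band, which forces $R$ to be large.
\end{enumerate}

{\bf a}.
Let $B$ be the Kraft matrix \cite{merhav}, given by $B_{kk'}=\sum_{a:\Lk_k(a)=k'}2^{-|\Cw_k(a)|}$.
The inputs of length $t$ leading from $k$ to $k'$ have distinct outputs.
The outputs of each length contribute at most 1 to $(B^t)_{kk'}$, so this entry is $O(t)$.
Hence the spectral radius of $B$ is at most 1.
Since $B$ is irreducible, its Perron vector $x$ is positive and satisfies $Bx\le x$.
Put
\begin{equation}
h_k=-\log x_k,\qquad q_k(a)=2^{-|\Cw_k(a)|}\,x_{\Lk_k(a)}/x_k ,
\end{equation}
so that $\sum_a q_k(a)\le1$.

Run the encoder from $S_0\sim\Pi$ on the source $X_1,X_2,\dots$, and let $S_t$ be the state after $t$ symbols.
Put $A_t=\sum_{s\le t}\alpha_{X_s}$ and $Z_t=\sum_{s\le t}\log\bigl(p_{X_s}/q_{S_{s-1}}(X_s)\bigr)$.
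The $s$-th term of $Z_t$ equals $|\Cw_{S_{s-1}}(X_s)|-\alpha_{X_s}+h_{S_s}-h_{S_{s-1}}$.
Therefore
\begin{equation}
\E Z_t=tR,\qquad \E\,2^{-Z_t}\le1,\qquad h_{S_t}\equiv h_{S_0}+A_t+Z_t\pmod1.
\label{eq:walk}
\end{equation}
The function $\psi(z)=2^{-z}-1+z\ln2$ is convex and has its minimum 0 at $z=0$.
Its second derivative is at least $(\ln2)^2/\sqrt2$ on $[-1/2,1/2]$.
So $\psi(z)\ge(\ln2)^2\|z\|^2/(2\sqrt2)$ for all real $z$.
Since $\E\psi(Z_t)\le tR\ln2$, we get
\begin{equation}
\E\|Z_t\|^2\le5tR.
\label{eq:msq}
\end{equation}
In particular, $R\ge0$.
\medskip

{\bf b}.
Let $F(y)=\min\{1,\,4K\min_k\|y-h_k\|\}$.
This function vanishes at every $h_k$, has Lipschitz constant $4K$, and has mean $\bar F\ge1/2$ over a period.

Let $\mathcal{F}_m$ be the Fej\'er operator, which multiplies the Fourier coefficient of frequency $Q$ by $\max\{0,1-|Q|/m\}$.
The de la Vall\'ee Poussin operator $D_m=2\mathcal{F}_{2m}-\mathcal{F}_m$ has norm at most 3 in the supremum norm.
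It keeps the frequencies $|Q|\le m$ and removes those with $|Q|\ge2m$.
By Jackson's theorem, we can choose $J\ge1$ with $2^J\le CK$ and $\sup|F-D_{2^J}F|\le1/4$.

Put $F_0=D_1F-\bar F$ and $F_j=D_{2^j}F-D_{2^{j-1}}F$ for $1\le j\le J$.
Each $F_j$ is bounded by 6 in absolute value and has its frequencies in the band $2^{j-1}<|Q|<2^{j+1}$.
Its Lipschitz constant is therefore at most $24\pi2^j$.
At every $h_k$ we have $\sum_jF_j=D_{2^J}F-\bar F\le-1/4$.
Hence some $j$ satisfies
\begin{equation}
|\E F_j(h_{S_0})|\ge\frac1{4(J+1)}.
\label{eq:band}
\end{equation}

{\bf c}.
Let $v=\Phi(2^{J+1})$. We may assume $v>0$.
Put $s=8/(4^jv)$, so that $s|1-\varphi(Q)|\ge2$ throughout the band of $F_j$.
Let $U$ be a sum of $m=2J+8$ independent geometric variables on $\{0,1,\dots\}$, each with mean $s$, independent of $S_0$ and the source.
Since $\mathrm{Re}(1-\varphi(Q))\ge0$, every $Q$ in the band satisfies
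\begin{equation}
|\E\,\mathrm{e}(QA_U)|=|\E\,\varphi(Q)^U|=\bigl|1+s(1-\varphi(Q))\bigr|^{-m}\le2^{-m}.
\end{equation}
The variable $A_U$ is independent of $S_0$.
The function $F_j$ has fewer than $2^{J+2}$ non-zero Fourier coefficients, each of modulus at most 6.
Thus
\begin{equation}
|\E F_j(h_{S_0}+A_U)|\le6\cdot2^{J+2-m}\le\frac1{8(J+1)}.
\label{eq:erased}
\end{equation}
By stationarity, $\E F_j(h_{S_U})=\E F_j(h_{S_0})$.
Combining Eqs.~(\ref{eq:walk}), (\ref{eq:msq}), (\ref{eq:band}) and (\ref{eq:erased}) gives
\begin{equation}
\frac1{8(J+1)}\le24\pi2^j\,\E\|Z_U\|\le24\pi2^j\sqrt{5msR}=24\pi\sqrt{40mR/v}.
\end{equation}
So $R\ge cv/(J+1)^3$, which proves the theorem.
\fin

The proof uses $K$ only as a bound on the number of distinct entries of a positive vector $x$ with $Bx\le x$.
For an $N$-bit-delay AIFV code, Rule \ref{rle:aifv} shows that $x_k=\sum_{u\in\Md_k}2^{-|u|}$ is such a vector, and its entries take at most $2^N$ values.
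Hence such a code, with any number of trees, has redundancy
\begin{equation}
R\ge c\,\Phi(C2^N)/(N+1)^3.
\label{eq:delaylower}
\end{equation}

\section{Code-forest construction algorithm}
\label{sec:design}
\subsection{Outline of construction}
Fix $Q$ and $L$.
The encoder and decoder share a \emph{class} $j\in\{1,\dots,Q\}$, which records a fraction $j/Q$ of a bit not yet transmitted.
Its weight is
\begin{equation}
\mu_j=2^{j/Q}\in(1,2].
\end{equation}
Informally, the decoder in class $j$ still has $\lfloor\mu_j\Mul(\n)\rfloor$ candidates for each type $\n$ of the input that is not yet accounted for.
We split these candidates into \emph{children}, each of which is a shifted copy of a class, and name the children by a prefix code.
Strings of the same type are equally likely, so they can be regrouped at no cost.
The regrouping works like addition with carries, and it needs only polynomially many states in $L$.

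Each class consists of two \emph{parts}.
The \emph{anchor part} has weight $f=1$, and the \emph{fractional part} has weight $f=\mu_j-1\in(0,1]$.
There is only one way to enter the anchor part, and this is what bounds the decoding delay.

Several ingredients have precedents.
Rounded multinomial counts represent real numbers in Bernoulli factories \cite{np}.
Regrouping within a type is Elias's method of randomness extraction \cite{elias}, which was made sequential in \cite{bcg}.
Rational approximation of ideal code lengths underlies Khodak's VV codes \cite{khodak}, and a rarely used extra codeword limits the delay in \cite{smfz}.

\subsection{Unbiased rounding}
Let $r_a$ be a nearest integer to $Q\alpha_a$, and take $\theta_a$, $\Delta$ and $\rho$ from Lemma \ref{lmm:round}.
The lengths $r_a/Q$ have Kraft sum $\rho\in[2^{-1/(2Q)},2^{1/(2Q)}]$.
We correct this sum to 1 by changing the lengths by one unit for a small share of the weight.
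Let $\sigma=1$ if $\rho\ge1$ and $\sigma=-1$ otherwise, and put
\begin{equation}
w_\sigma=\frac{1-1/\rho}{1-2^{-\sigma/Q}}\in[0,1],\qquad w_0=1-w_\sigma .
\end{equation}
Then $\sum_{\xi\in\{0,\sigma\}}w_\xi2^{-\xi/Q}=1/\rho$.
Since $|1-2^{-\sigma/Q}|\ge1/(2Q)$, Lemma \ref{lmm:round} gives $w_\sigma\le C\Delta$.

Let $\varepsilon=(\xi-\theta_a)/Q$, where $a\sim p$ and $\xi\sim w$ are independent.
We have $|\varepsilon|\le3/2$ and $\E\varepsilon^2\le C\Delta/Q^2\le CV(Q)$.
Hence
\begin{equation}
\E\,2^{-\varepsilon}=1,\qquad
\Lambda:=\E\,2^{\varepsilon}=1+\E\,(2^\varepsilon+2^{-\varepsilon}-2)\in[1,\,1+CV(Q)].
\label{eq:Lambda}
\end{equation}
The numbers $w_\xi$ only divide real weights during the design. The code itself is deterministic.

\subsection{Children and their codewords}
\begin{prc}[Splitting a part of weight $f$ in class $j$]
\label{prc:split}
Set $b(\bm0,0)=f$, and regard all unassigned values of $b$ as zero.
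Go through the types with $1\le|\n|\le L$ in increasing order of $|\n|$.
For each $d\in\{0,\sigma,\dots,|\n|\sigma\}$, do the following.
\begin{enumerate}
\item Compute $y=\sum_a\sum_\xi w_\xi\,b(\n-\ea,d-\xi)$.
\item Find the integers $l$ and $j'\in\{1,\dots,Q\}$ with $Ql+j'=j+\n\cdot r+d$.
\item Create $\lfloor y/\mu_{j'}\rfloor$ children. Each such child $i$ has the data $(\n_i,d_i,j_i,l_i)=(\n,d,j',l)$.
\item Keep the remainder $b(\n,d)=y-\mu_{j'}\lfloor y/\mu_{j'}\rfloor\in[0,2)$.
\end{enumerate}
\end{prc}
Since $y<2M$, a part has at most $2M(L+1)^{M+1}$ children.
Along the types $t\bm{e}_1$, the total weight over all $d$ stays equal to $f$, because $f\le1<\mu_{j'}$.
Consequently,
\begin{equation}
\text{no child has a type }t\bm{e}_1,\qquad\text{and}\qquad\sum_d b(L\bm{e}_1,d)=f>0.
\label{eq:pure}
\end{equation}
For a child $i$ created in class $j$, put
\begin{equation}
P_i=\frac{\mu_{j_i}}{\mu_j}\,p^{\n_i},\qquad z_i=\frac{d_i-\n_i\cdot\theta}{Q}.
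\end{equation}
Step b gives
\begin{equation}
l_i=\frac{j-j_i}{Q}+\n_i\cdot\alpha+z_i=-\log P_i+z_i.
\label{eq:length}
\end{equation}

\begin{lmm}[Properties of the children]
\label{lmm:children}
Let $\beta=\lceil\max_a\alpha_a\rceil+3$.
There is $\gamma\in(1,1/p_{\max})$, depending only on $p$, such that every class satisfies the following.
\begin{enumerate}
\item Summing over the children of both parts,
\[
\sum_iP_i\le1,\qquad\sum_i2^{-l_i}<1,\qquad\sum_iP_i2^{z_i}\Lambda^{-|\n_i|}\le1.
\]
\item Every child has $1\le l_i\le\beta|\n_i|$.
\item Summing over the children of the fractional part, $\sum_iP_i\gamma^{|\n_i|}\le3/4$.
\end{enumerate}
\end{lmm}
\pf{Proof}
{\bf a}.
Take positive $u_1,\dots,u_M,v$ with $(\sum_au_a)(\sum_\xi w_\xi v^\xi)=1$.
Induction on $t=0,\dots,L$ shows that each part satisfies
\begin{equation}
\sum_{i:|\n_i|\le t}\mu_{j_i}u^{\n_i}v^{d_i}+\sum_{|\n|=t}\sum_db(\n,d)\,u^{\n}v^d=f.
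\label{eq:conserve}
\end{equation}
By Eq.~(\ref{eq:Lambda}), we may take $(u_a,v)$ to be any of
\[
(p_a,\,1),\qquad(p_a2^{\theta_a/Q},\,2^{-1/Q}),\qquad(p_a2^{-\theta_a/Q}/\Lambda,\,2^{1/Q}).
\]
Put $t=L$, add the identities of the two parts, and divide by $\mu_j$.
The terms of the first sum become $P_i$, $P_i2^{-z_i}=2^{-l_i}$ and $P_i2^{z_i}\Lambda^{-|\n_i|}$, respectively.
The second sum is positive by Eq.~(\ref{eq:pure}).

{\bf b}.
The lower bound follows from $2^{-l_i}<1$.
The upper bound follows from Eq.~(\ref{eq:length}) and $|z_i|\le\frac32|\n_i|$.

{\bf c}.
Apply Eq.~(\ref{eq:conserve}) with $(p_a,1)$ to the fractional part.
It gives $\sum_iP_i\le(\mu_j-1)/\mu_j\le1/2$.
There are at most $(t+1)^M$ pairs $(\n,d)$ with $|\n|=t$, so it also gives $\sum_{i:|\n_i|>t}P_i\le2(t+1)^Mp_{\max}^t$.
Hence
\[
\sum_iP_i\gamma^{|\n_i|}\le\frac12+2(\gamma-1)\sum_{t\ge0}(t+1)^M(\gamma p_{\max})^t .
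\]
The right-hand side tends to $1/2$ as $\gamma$ decreases to 1.
\fin

The Kraft sum $\sum_i2^{-l_i}$ is a multiple of $2^{-\beta L}$ smaller than 1.
So each class has a prefix code containing a word of length $l_i$ for every child $i$ of either part, and one \emph{escape word} of length $\beta L$.
We fix such a code.

\subsection{Slots and carries}
We now turn the real weights into finite sets. For $f>0$, put
\begin{equation}
\Slot_f(\n)=\lfloor f\Mul(\n)\rfloor-\sum_a\lfloor f\Mul(\n-\ea)\rfloor\ge0.
\end{equation}
A part of weight $f$ is given $\Slot_f(\n)$ labels, called its \emph{slots} of type $\n$.
The anchor part has a single slot, of type $\bm0$, which we call the \emph{anchor slot}.
Since $\Slot_{\mu_j}=\Slot_1+\Slot_{\mu_j-1}$, class $j$ has $\Slot_{\mu_j}(\n)$ slots of type $\n$ in total.

For $|\n|\le L$, a part of weight $f$ is also given
\begin{equation}
\Car(\n)=\lfloor f\Mul(\n)\rfloor-\sum_i\lfloor\mu_{j_i}\Mul(\n-\n_i)\rfloor
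\label{eq:carry}
\end{equation}
labels, called its \emph{carries} of type $\n$.
The sum is over the children of that part.
The terms in Eq.~(\ref{eq:carry}) can be exponentially large in $L$, but their difference is small.

\begin{lmm}[Number of carries]
\label{lmm:carry}
For every part and every $|\n|\le L$, we have $0\le\Car(\n)\le2(L+1)+2M(L+1)^{M+1}$ and
\begin{equation}
\Slot_f(\n)+\sum_a\Car(\n-\ea)=\Car(\n)+\sum_i\Slot_{\mu_{j_i}}(\n-\n_i).
\label{eq:balance}
\end{equation}
\end{lmm}
\pf{Proof}
Let $\bar b(\n)=\sum_db(\n,d)$, so that $0\le\bar b(\n)\le2(L+1)$.
For $\n\ne\bm0$, Procedure \ref{prc:split} gives $\bar b(\n)=\sum_a\bar b(\n-\ea)-\sum_{i:\n_i=\n}\mu_{j_i}$.
By induction on $|\n|$,
\[
\bar b(\n)=f\Mul(\n)-\sum_i\mu_{j_i}\Mul(\n-\n_i).
\]
The sum in Eq.~(\ref{eq:carry}) is thus an integer not exceeding $f\Mul(\n)$, so $\Car(\n)\ge0$.
Also, $\Car(\n)$ is at most $\bar b(\n)$ plus the number of children.
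Subtracting from Eq.~(\ref{eq:carry}) its values at all $\n-\ea$ gives Eq.~(\ref{eq:balance}).
\fin

Let $G$ be the largest total number of carries in a class.
By the lemma, $G\le C_pL^{2M+1}$.
We number the carries within each class.

The two sides of Eq.~(\ref{eq:balance}) count the following objects of the part.
\begin{itemize}
\item An \emph{arrival} of type $\n$ is a slot of type $\n$, or a pair of a carry of type $\n-\ea$ and the symbol $a$.
\item A \emph{departure} of type $\n$ is a carry of type $\n$, or a pair of a child $i$ and a slot of type $\n-\n_i$ in class $j_i$.
\end{itemize}
For each part and each $|\n|\le L$, fix any bijection from the arrivals to the departures.

\subsection{Coding processes}
A state of the encoder consists of a carry and an integer $\tau\ge0$ with $\tau+|\n|<L$, where $\n$ is the type of the carry.
The carry determines its class and part.
There are at most $QGL$ states.
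The \emph{start state} has $\tau=0$ and the unique carry of type $\bm0$ in the anchor part of class $Q$.

\begin{prc}[Encoding a symbol $a$]
\label{prc:enc}
\leavevmode
\begin{enumerate}
\item Form the arrival consisting of the current carry and $a$.
\item Apply the bijection to obtain a departure.
\item If the departure is a pair of a child $i$ and a slot, output the word of $i$.
Set $\tau=0$ if $i$ was created in an anchor part, and otherwise add $|\n_i|$ to $\tau$.
Take the slot as the new arrival, in the part of class $j_i$ that contains it, and return to b.
\item If the departure is a carry of type $\n$ with $\tau+|\n|<L$, this carry and $\tau$ form the next state.
\item If it is a carry with $\tau+|\n|=L$, output the escape word of the current class, followed by the number of the carry in $\lceil\log G\rceil$ bits.
The next state is the start state.
\end{enumerate}
\end{prc}
Let $\n$ denote the type of the current carry or arrival.
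Step a increases $\tau+|\n|$ by one, and step c does not increase it.
So $\tau+|\n|\le L$ always holds, and the required bijections exist.
Step c decreases $|\n|$, so the loop ends.
The procedure therefore defines a codeword and a link for every state and symbol.

\begin{lmm}[Decoding delay]
\label{lmm:delay}
The encoder satisfies the assumption of Lemma \ref{lmm:modes} with $N=3\beta L+\lceil\log G\rceil$.
\end{lmm}
\pf{Proof}
While nothing is output, $|\n|$ increases with every symbol.
So a non-empty word is output at least once in any $L$ consecutive symbols, and the output is infinite.
A decoder that knows the initial state can parse the output into words, since each word determines the class whose prefix code is used next.

Call a word \emph{decisive} in two cases: it is an escape word, taken together with its carry number; or it names a child created in an anchor part and is not the first word.
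All words strictly between the first word and the first decisive word name children created in fractional parts.
Their values $|\n_i|$ accumulate in $\tau$, so they add up to at most $L$.
By Lemma \ref{lmm:children} b, these words have at most $\beta L$ bits in total.
Hence a decisive word occurs, and the first one ends within $N$ bits.

This word reveals one departure made by the encoder.
In the first case, it reveals the carry of step e.
In the second case, note that the encoder stays in one part between consecutive words.
It must have entered the anchor part through the anchor slot.
So the departure that produced the preceding word consists of the child named by that word and the anchor slot.

From this departure the decoder runs Procedure \ref{prc:enc} backwards.
The inverse bijection gives the arrival.
If the arrival is a slot, the previous departure consists of this slot and the child named by the last word not yet undone.
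If the arrival is a pair of a carry and a symbol, that symbol is recovered, and the decoder continues from the carry.
It stops when all words have been undone and the carry of the initial state is reached.
This point is unambiguous because $|\n|$ strictly increases before the first word.
The last symbol recovered is the first input symbol.
\fin

The decoder in this proof uses only the prefix codes, the bijections and a buffer of $N$ bits.
Its tables therefore also have at most $C_pQL^{2M+2}$ entries, and it need not store the modes.

\subsection{Expected code length}
\pf{Proof of Theorem \ref{thm:upper}}
Lemmas \ref{lmm:modes} and \ref{lmm:delay} give an $N$-bit-delay AIFV code with $N\le C_pL$ and at most $QGL+1\le C_pQL^{2M+2}$ trees.
It remains to bound the redundancy $R$ of Procedure \ref{prc:enc}.
An \emph{epoch} is the input read from the start state up to and including the next escape.
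We proceed in four steps.
\begin{enumerate}
\item $R$ is the expected excess length of an epoch divided by its expected number of symbols.
\item The probabilities of the epochs are bounded by products of the $P_i$.
\item An epoch is exponentially long in $L$ on average.
\item Its excess length is about $\log\Lambda$ per symbol at most.
\end{enumerate}

{\bf a}.
From any state, feed the symbol 1 repeatedly.
Reading it leaves $|\n|-n_1$ unchanged.
By Eq.~(\ref{eq:pure}), each pass through step c of Procedure \ref{prc:enc} decreases this non-negative integer.
Since words keep being output, an escape must occur.
So every state reaches the start state through an escape, and there is only one closed set.
The successive epochs are independent and identically distributed, with finite expected length.
Let $x=x_1x_2\cdots x_{|x|}$ be an epoch and $\ell(x)$ the length of its output.
The renewal-reward theorem gives
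\begin{equation}
R=\frac{\E\bigl[\ell(x)-\sum_s\alpha_{x_s}\bigr]}{\E|x|}.
\label{eq:renewal}
\end{equation}

{\bf b}.
A \emph{route} is a sequence $\omega=(i_1,\dots,i_t)$ of $t=t(\omega)\ge0$ children, where $i_1$ is created in class $Q$ and $i_{s+1}$ is created in class $j_{i_s}$.
Put
\[
W(\omega)=\prod_sP_{i_s},\qquad\n(\omega)=\sum_s\n_{i_s},\qquad z(\omega)=\sum_sz_{i_s}.
\]
Let $\tau(\omega)$ be the result of applying the updates of $\tau$ in Procedure \ref{prc:enc} c along $\omega$, starting from 0.
The weights $\mu_j$ telescope, so $p^{\n(\omega)}\le2W(\omega)$.

Every epoch has a route.
By the backward run in Lemma \ref{lmm:delay}, the route and the final carry determine the epoch.
Hence at most $G$ epochs share a route.
The type of the epoch is $\n(\omega)+\n$, where $\n$ is the type of the final carry and $|\n|=L-\tau(\omega)\ge0$.
Since $p_{\max}<1/\gamma$, every route that occurs satisfies
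\begin{equation}
\Pr[\omega]\le2G\,W(\omega)\,\gamma^{\tau(\omega)-L}\le2G\,W(\omega).
\label{eq:dominate}
\end{equation}

{\bf c}.
Let $m_t=\sum W(\omega)\gamma^{\tau(\omega)}$, summed over all routes with $t$ children.
We have $m_0=1$.
The routes whose last child was created in an anchor part have $\tau=0$, so they contribute at most 1 to $m_{t+1}$ by Lemma \ref{lmm:children} a.
The others contribute at most $\frac34m_t$ by Lemma \ref{lmm:children} c.
Thus $m_t\le4$ for all $t$.
By Eq.~(\ref{eq:dominate}),
\[
\Pr[t(\omega)=t]\le\eta:=8G\gamma^{-L}\qquad\text{for every }t.
\]
If $\eta<1/4$, then $t(\omega)\ge\lfloor1/(2\eta)\rfloor\ge1/(4\eta)$ with probability at least $1/2$.
Since $|x|\ge\max\{1,t(\omega)\}$, we have in all cases
\begin{equation}
\E|x|\ge1/(8\eta).
\label{eq:long}
\end{equation}

{\bf d}.
By Lemma \ref{lmm:children} a, the sum of $W(\omega)2^{z(\omega)}\Lambda^{-|\n(\omega)|}$ over the routes with $t$ children is at most 1.
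Put $\delta=\gamma^{-L}$.
Jensen's inequality and Eq.~(\ref{eq:dominate}) give
\[
\E\bigl[z(\omega)-|\n(\omega)|\log\Lambda-\delta\,t(\omega)\bigr]
\le\log\Bigl(2G\sum_{t\ge0}2^{-\delta t}\Bigr)\le\log\frac{4G}{\delta}\le C_pL.
\]
Both $|\n(\omega)|$ and $t(\omega)$ are at most $|x|$, and $\Lambda\ge1$.
Hence $\E z(\omega)\le(\log\Lambda+\delta)\,\E|x|+C_pL$.
On the other hand, summing Eq.~(\ref{eq:length}) along the route and adding the escape gives
\[
\ell(x)\le1+\n(\omega)\cdot\alpha+z(\omega)+\beta L+\lceil\log G\rceil
\le\sum_s\alpha_{x_s}+z(\omega)+C_pL.
\]
Eqs.~(\ref{eq:renewal}), (\ref{eq:long}) and (\ref{eq:Lambda}) now yield
\[
R\le\log\Lambda+\delta+C_pL\eta\le C\,V(Q)+C_pL^{2M+2}\gamma^{-L},
\]
as required.
\fin

\section{Evaluations}
\label{sec:eval}
\subsection{Asymptotic redundancy}
Theorems \ref{thm:lower} and \ref{thm:upper} reduce the coding problem to the question of how close $\varphi(Q)$ comes to 1.
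This gives explicit rates.

\begin{thm}[Optimal exponent]
\label{thm:exponent}
Let $\kappa=2+2/(M+1)$.
\begin{enumerate}
\item For almost every source and all large $K$,
\begin{equation}
c_pK^{-\kappa}(\log K)^{-5}\le R_{\rm IL}(K)\le R_{\rm AIFV}(K)\le C_pK^{-\kappa}(\log K)^{4M+12}.
\end{equation}
\item For every source, $R_{\rm AIFV}(K)\le C_pK^{-\kappa}(\log K)^{4M+8}$ for infinitely many $K$.
\item For every source, $R_{\rm AIFV}(K)\le C_pK^{-2}(\log K)^{4M+4}$ for all large $K$.
\item If all $p_a$ are rational, $R_{\rm AIFV}(K)\le K^{-2-c_p}$ for all large $K$.
\end{enumerate}
All the upper bounds are attained with a delay of at most $C_p\log K$ bits.
\end{thm}
The theorem rests on the following estimates, which are proved in Appendix \ref{app:dioph}.

\begin{lmm}[Diophantine estimates]
\label{lmm:dioph}
\leavevmode
\begin{enumerate}
\item For every source and every $X\ge1$, some $1\le Q\le X$ satisfies $|1-\varphi(Q)|\le C_pX^{-2/(M+1)}$.
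\item For almost every source, $|1-\varphi(Q)|\ge c_p\bigl(Q\log^2(2Q)\bigr)^{-2/(M+1)}$ for all $Q\ge1$.
\item If all $p_a$ are rational, $\Phi(X)\le X^{-2-c_p}$ for all large $X$.
\end{enumerate}
\end{lmm}
\pf{Proof of Theorem \ref{thm:exponent}}
In Theorem \ref{thm:upper}, take $L=\lceil C_p\log K\rceil$ so that the second term of Eq.~(\ref{eq:upper}) is at most $K^{-3}$.
For large $K$ we obtain
\begin{equation}
R_{\rm AIFV}(K)\le C\,\Phi(X)+K^{-3},\qquad X=c_pK/(\log K)^{2M+2},
\label{eq:KX}
\end{equation}
with the stated delay.
Statement c follows from $\Phi(X)\le8/X^2$, and statement d follows from Lemma \ref{lmm:dioph} c.

For a, Lemma \ref{lmm:dioph} b gives $\Phi(Y)\ge c_pY^{-\kappa}(\log 2Y)^{-4/(M+1)}$ for all $Y\ge1$.
Theorem \ref{thm:lower} then gives the lower bound.
Lemma \ref{lmm:dioph} b also forces the integer $Q$ of Lemma \ref{lmm:dioph} a to satisfy $Q\ge c_pX/\log^2(2X)$.
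So $\Phi(X)\le C_pX^{-\kappa}\log^4(2X)$.
The upper bound follows from Eq.~(\ref{eq:KX}) and $(2M+2)\kappa=4M+8$.

For b, the integers given by Lemma \ref{lmm:dioph} a satisfy $V(Q)\le C_pQ^{-\kappa}$.
If they remain bounded as $X\to\infty$, one of them has $\varphi(Q)=1$, and then so do all its multiples.
In either case infinitely many $Q$ satisfy $V(Q)\le C_pQ^{-\kappa}$.
For each large one, apply Eq.~(\ref{eq:KX}) with a $K$ such that $Q\le X\le2Q$.
\fin

The delay is also of optimal order.
For almost every source, Eq.~(\ref{eq:delaylower}), Lemma \ref{lmm:dioph} b and $\kappa<3$ show that redundancy $R$ requires $N\ge\frac13\log(1/R)-C_p$.

\subsection{Relationship with conventional codes}
For almost every binary source, redundancy $R$ needs $R^{-3/8}$ tables, up to logarithmic factors.
The bound $O(1/K)$ of \cite{aeds} corresponds to $R^{-1}$ tables, and the behavior observed in \cite{duda} corresponds to $R^{-1/2}$.
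By Theorem \ref{thm:exponent} a, no design of tANS or of any other finite-state coder can improve on the exponent $3/8$.

The gain over $1/K^2$ comes from fitting the unit $1/Q$ to the source.
By Lemma \ref{lmm:round}, the mean of the rounding errors enters the cost linearly, while the other $M-1$ directions enter only quadratically.
Balancing these $M$ conditions gives the term $2/(M+1)$.
Our results concern a fixed source as $K$ grows.
They do not conflict with the lower bound for tANS in \cite{kosolobov}, where the alphabet grows with $K$.

\section{Conclusions}
We showed that the rounding cost $V(Q)$ determines the trade-off between table size and redundancy for every memoryless source, up to polylogarithmic factors.
The limit applies to all information-lossless finite-state encoders, and $N$-bit-delay AIFV codes reach it with logarithmic delay.
For almost every source, the optimal redundancy with $K$ tables is $K^{-2-2/(M+1)+o(1)}$.

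The exact logarithmic factors remain open.
The factor $L^{2M+2}$ in the construction is large, and we do not claim an advantage over existing coders at practical table sizes.
Reducing it, in particular its dependence on the alphabet size, is the main step needed for practical use.

\appendix
\section{Diophantine estimates for the rounding cost}
\label{app:dioph}
We use the notation of Lemma \ref{lmm:round}.
We also need the following counting theorem, due to Vaughan and Velani \cite{vv} for $M=2$ and to Huang \cite{huang} for $M\ge3$.

\begin{thm}[Rational points near a hypersurface \cite{vv,huang}]
\label{thm:count}
Let $\mathcal{S}\subset\mathbb{R}^M$ be a compact smooth hypersurface, possibly with boundary, whose Gaussian curvature is bounded away from zero.
For $X\ge2$, $0<\delta<1/2$ and $\epsilon>0$, the number of pairs $(Q,r)\in\mathbb{Z}\times\mathbb{Z}^M$ with $1\le Q\le X$ and $\mathrm{dist}_\infty(r/Q,\mathcal{S})\le\delta/Q$ is $O_{\mathcal{S},\epsilon}(\delta X^M+X^{M-1+\epsilon})$.
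\end{thm}

\pf{Proof of Lemma \ref{lmm:dioph}}
{\bf a}.
Order the symbols so that $p_M=p_{\max}$, and put $u=X^{-1/(M+1)}\le1$.
The $M+1$ linear forms $Q$, $\theta_1,\dots,\theta_{M-1}$ and $\sum_ap_a\theta_a$ in the variables $(Q,r)$ have determinant $\pm p_M$.
By Minkowski's linear forms theorem, a non-zero integer vector satisfies
\[
|Q|\le X,\qquad|\theta_a|<u\quad(a<M),\qquad\Bigl|\sum_ap_a\theta_a\Bigr|<p_Mu^2.
\]
If $Q=0$, these inequalities force $r=0$.
So we may assume $Q\ge1$.
They also give $|\theta_M|\le Mu$.
Hence $\Delta\le(M^2+1)u^2$, and Lemma \ref{lmm:round} gives the claim.
\medskip

{\bf b}.
The map $p\mapsto\alpha$ is a diffeomorphism from the open simplex onto the hypersurface $\sum_a2^{-\alpha_a}=1$.
The defining function has a non-zero gradient and a positive definite Hessian, so the Gaussian curvature never vanishes.
It suffices to treat $\alpha$ in a compact piece $\mathcal{S}_0$ lying in the relative interior of a larger compact piece $\mathcal{S}$.
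The implied constants below depend on these pieces.

Let $X=2^m$ be large, and put $u=(Xm^2)^{-1/(M+1)}$.
Suppose that $\alpha\in\mathcal{S}_0$ satisfies $|1-\varphi(Q)|\le u^2$ for some $X/2<Q\le X$.
Take $r_a$ nearest to $Q\alpha_a$.
Then $\Delta\le u^2$ by Lemma \ref{lmm:round}, so $\alpha$ is within $O(u/X)$ of $r/Q$.
Adding $\log\rho=O(u^2/Q)$ to every coordinate of $r/Q$ gives a point of the hypersurface.
This point lies in $\mathcal{S}$ when $X$ is large.
Thus $(Q,r)$ is counted by Theorem \ref{thm:count} with $\delta=O(u^2)$.
Taking $\epsilon=1/4$, the set of such $\alpha$ has surface measure
\[
O\Bigl(\bigl(u^2X^M+X^{M-3/4}\bigr)(u/X)^{M-1}\Bigr)
=O\Bigl(m^{-2}+X^{\frac14-\frac{M-1}{M+1}}\Bigr).
\]
This is summable over $m$, since $(M-1)/(M+1)\ge1/3$.
By the Borel--Cantelli lemma, almost every source satisfies the claimed bound for all large $Q$.
Such a source has $\varphi(Q)\ne1$ for every $Q\ge1$, because $\varphi(Q)=1$ would persist for all multiples of $Q$.
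Decreasing $c_p$ covers the remaining $Q$.
\medskip

{\bf c}.
Let $\zeta_1,\dots,\zeta_s$ be the binary logarithms of the odd primes occurring in the numerators and denominators of the $p_a$.
Each $\alpha_a$ is an integer combination of $1,\zeta_1,\dots,\zeta_s$.
If $s=0$, then $\Phi=0$.
Otherwise, Baker's theorem on linear forms in logarithms \cite{baker} gives an exponent $D>0$ such that $\|h\cdot\zeta\|\ge c_p(\max_i|h_i|)^{-D}$ for all non-zero $h\in\mathbb{Z}^s$.

The sum of $\mathrm{e}(Q\,h\cdot\zeta)$ over any interval of integers $Q$ has modulus at most $1/\|h\cdot\zeta\|$.
By the Erd\H{o}s--Tur\'an--Koksma inequality \cite{dt}, the points $Q\zeta$ modulo 1 with $X/2<Q\le X$ therefore have discrepancy at most $C_p(1/H+H^{s+D}/X)$, for any integer $H\ge1$.
Take $H=\lceil X^{1/(s+D+1)}\rceil$.
Then one of these $Q$ satisfies $\|Q\zeta_i\|\le C_pH^{-1/s}$ for all $i$.
It follows that $V(Q)\le C_pX^{-2}H^{-1/s}$, which proves the claim.
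\fin

\end{document}
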